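\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1.} }{\ $\square$\bigskip}

\title{\bf Optimal rates and a non-integer term in the error of the discrete Morse semiflow for American options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

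\begin{quote}
{\bf Abstract.}
We study the discrete Morse semiflow, that is, the implicit Euler scheme, for the American call when the interest rate exceeds the dividend rate. At time to maturity $t$, both the price and the free boundary converge at the optimal rate $h/\sqrt t$. We then expand both errors. After the terms in $h$ and $h^2$ comes a term in $h^\gamma$, with a universal exponent $\gamma\approx2.28$ and a strictly negative coefficient. Consequently Richardson extrapolation with three or more step sizes has order exactly $\gamma$.
\end{quote}

\section{Introduction}

The price $\Pi(\tau,S)$ of an American call with strike $K$ solves the obstacle problem
\begin{equation}\label{bs}
\left\{\begin{array}{l}
\min\{-\Pi_\tau-S^2\Pi_{SS}-(r-q)S\Pi_S+r\Pi,\ \Pi-(S-K)_+\}=0,\\
\Pi(T,S)=(S-K)_+,
\end{array}\right.
\end{equation}
where the unit of time is chosen so that the volatility is $\sqrt2$. The interest rate $r$ and the dividend rate $q$ satisfy $0<q<r$ throughout. The exercise boundary then leaves the point $rK/q$ like $\sqrt{T-\tau}$; see van Moerbeke \cite{vm} and Dewynne - Howison - Rupf - Wilmott \cite{dhrw}.

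Omata - Iwasaki - Nakane - Xiong - Sakuma \cite{oinxs} approximated (\ref{bs}) by the discrete Morse semiflow (DMS), which minimizes a functional at each time step $h$. Ishii - Omata \cite{io} proved that its error in the maximum norm is $O(\sqrt h|\log h|)$, and that its free boundary converges, without a rate. On the whole line the DMS is the method of lines of Carr - Faguet \cite{cf} and the randomization of Carr \cite{ca}, whose convergence was proved by Bouchard - El Karoui - Touzi \cite{bet}. In Hilbert norms, first order estimates for implicit Euler schemes with regular data are well known; see Nochetto - Savar\'e - Verdi \cite{nsv}. For the binomial method, Liang - Hu - Jiang \cite{lhj} obtained the rate $\sqrt h$ uniformly in time and also studied the free boundary. Lamberton \cite{la} obtained the rate $h$, up to a power of $|\log h|$, for the binomial price at a fixed time.

In practice the scheme is combined with Richardson extrapolation, as in \cite{ca} and Barzanti - Corradi - Nardon \cite{bcn}. This presupposes that the error can be expanded in integer powers of $h$.

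Our aim is to determine the error. We prove optimal bounds for the price and for the free boundary, and we justify the expansion of both through the order $h^2$. We also show that it cannot be continued in integer powers. The reason is that the first few steps leave an error of size $h^{3/2}$ near the initial point of the free boundary. After $m$ steps this error has been damped by $m^{-\lambda}$, where $\lambda\approx0.78$ is an eigenvalue attached to the self-similar solution of \cite{dhrw}. Eigenvalues of this kind were found by Breiman \cite{br} and Uchiyama \cite{uc} for the exit of Brownian motion through square root boundaries. To prove that the resulting term does not vanish, we dominate a discrete American price by an explicit European one. This idea comes from the continuous theory of Jourdain - Martini \cite{jm}. As in \cite{la}, the kink of the payoff is removed by subtracting a European price.

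Section 2 contains the scheme and the statements. In Section 3 we study the continuous problem and construct the coefficients of the expansion. Section 4 treats the DMS: its stability, its free boundary and its first steps. The main results are proved in Section 5. Section 6 is an Appendix, in which an explicit inequality needed in Subsection 4.4 is verified.

The letter $C$ stands for positive constants which may change at each occurrence and do not depend on $h$ or on the number of steps.

\section{Approximation scheme and Main Results}

Put $t=T-\tau$, $x=\log(S/K)$, $\alpha=(r-q-1)/2$, $\beta=\alpha^2+r$, $u=e^{\alpha x}\Pi/K$ and
$$
A:=-\p_x^2+\beta,\qquad \varphi(x):=e^{\alpha x}(e^x-1)_+,\qquad x_0:=\log(r/q).
$$
Let $\Omega=(l_-,l_+)$ with $-\infty\le l_-<0<x_0<l_+<\infty$. We consider the bounded solution of
\begin{equation}\label{vi}
\min\{u_t+Au,\ u-\varphi\}=0\ \text{ in }(0,T]\times\Omega,\qquad
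u=\varphi\ \text{ for }t=0\text{ and on }\p\Omega .
\end{equation}
Its continuation region is $\cC=\{0<t\le T,\ l_-<x<x^*(t)\}$. The setting of \cite{io} is $\Omega=(-1,1)$. For $l_-=-\infty$ and $l_+$ large we recover (\ref{bs}) itself.

The DMS starts from $u_0=\varphi$, and $u_m$ minimizes
$$
\int_\Omega\left\{\frac{|v-u_{m-1}|^2}{h}+v_x^2+\beta v^2\right\}dx
$$
among all $v\in\varphi+H^1_0(\Omega)$ with $v\ge\varphi$. Equivalently,
$$
\min\{L_hu_m,\ u_m-\varphi\}=0,\qquad L_hF_m:=\frac{F_m-F_{m-1}}h+AF_m .
$$
We write $t_m=mh$ and $\{u_m>\varphi\}=(l_-,x_m)$; see Lemma \ref{struct}.

\begin{theorem}\label{th1}
For small $h$ and $1\le m\le T/h$,
$$
\|u_m-u(t_m,\cdot)\|_{L^\infty(\Omega)}\le Ch/\sqrt{t_m}.
$$
If $x^*(T)<l_+$, then also $|x_m-x^*(t_m)|\le Ch/\sqrt{t_m}$.
\end{theorem}

Let $c=0.903446\ldots$ be the positive root of
\begin{equation}\label{c}
c^3e^{c^2/4}\int_{-\infty}^ce^{-s^2/4}ds=4-2c^2 .
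\end{equation}
The operator $\cL:=-\p_y^2-\frac y2\p_y$ in $L^2((-\infty,c),e^{y^2/4}dy)$, with the Dirichlet condition at $c$, is self-adjoint and has discrete spectrum. Let $\lambda$ be its first eigenvalue and set
$$
\gamma:=\lambda+3/2 .
$$
The first eigenvalues on $\bR$ and on $(-\infty,0)$ are $1/2$ and $1$. Hence $2<\gamma<5/2$. The positive eigenfunction is $\psi_0(y)=e^{-y^2/8}D_{2\lambda-1}(-y/\sqrt2)$, where $D$ is the parabolic cylinder function. Numerically $\gamma\approx2.28$.

\begin{theorem}\label{th2}
Assume $x^*(T)<l_+$. There are smooth functions $e_1,e_2,e_*$ on $\overline\cC\cap\{t>0\}$ and $\xi_1,\xi_2,\xi_*$ on $(0,T]$ such that, for every $\delta>0$,
\begin{align*}
u_m(x)&=(u+he_1+h^2e_2+h^\gamma e_*)(t_m,x)+o(h^\gamma),\\
x_m&=(x^*+h\xi_1+h^2\xi_2+h^\gamma\xi_*)(t_m)+o(h^\gamma)
\end{align*}
as $h\to0$, uniformly for $\delta\le t_m\le T$ and $l_-<x\le\min\{x_m,x^*(t_m)\}$. Moreover
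$$
e_*<0\ \text{ in }\cC,\qquad \xi_*<0\ \text{ on }(0,T].
$$
\end{theorem}

\begin{corollary}\label{cor}
Assume $x^*(T)<l_+$. Fix $(t,x)\in\cC$ and distinct positive integers $n_1,\dots,n_k$, where $k\ge3$. Compute the price at $(t,x)$, or the free boundary at $t$, with the steps $t/(nn_i)$, and extrapolate to $h=0$ by the interpolating polynomial of degree $k-1$. Then $n^\gamma$ times the error has a finite nonzero limit as $n\to\infty$.
\end{corollary}

\begin{remark}{\rm
(1) For the piecewise constant interpolations used in \cite{io}, Theorem \ref{th1} gives the rate $\sqrt h$ on $[0,T]$ for the price and for the free boundary. This is optimal, since both move by an amount of order $\sqrt h$ during $[0,h)$. The factor $t_m^{-1/2}$ is optimal too: the formulas below give $\xi_1(t)\sim c/(8\sqrt t)$ and $e_1(t,0)\sim-1/(8\sqrt{\pi t})$ as $t\to0$.

(2) By put-call symmetry the results hold for the put whose dividend rate exceeds the interest rate. The call with $q\ge r$, which is excluded in \cite{io} as well, is not covered. Its free boundary starts at the kink of the payoff.
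}\end{remark}

\section{Solutions of the problem (\ref{vi})}

We normalize the problem in Subsection 3.1, estimate the free boundary in Subsection 3.2, and solve the linearized problem in Subsection 3.3. Unless the contrary is stated, $x^*(T)<l_+$.

\subsection{Normalization and the model problem}

We have $A\varphi=-\delta_0+e^{\alpha x}(qe^x-r){\bf 1}_{x>0}$. Let $w$, $w_m$, $f$ be $u-\varphi$, $u_m-\varphi$, $A\varphi$ divided by $re^{\alpha x_0}$. {\it From now on we translate $x$ so that $x_0=0$}, and we write $b=x^*$ and $y=x/\sqrt t$. Then
\begin{equation}\label{w}
\min\{w_t+Aw+f,\ w\}=0,\qquad\min\{L_hw_m+f,\ w_m\}=0,
\end{equation}
with zero initial and boundary data. Here $f\le0$ for $x<0$, $f\asymp x$ on $[0,l_+]$, and $f=x+O(x^2)$ near $0$. Fix $\ell>0$ such that $[-2\ell,2\ell]$ lies in $\Omega$, to the right of the kink.

We use the classical regularity theory (\cite{fr,sc,vm}, see also \cite[Section 3]{io}). The function $w_t$ is continuous and nonnegative for $t>0$, and bounded away from the kink. The curve $b$ is nondecreasing and $b(0+)=0$. As long as $b<l_+$, it is smooth, $w$ is smooth up to it, and
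\begin{equation}\label{stefan}
w=w_x=w_t=0,\quad w_{xx}=f,\quad f\,b'=-w_{tx}\qquad\text{at }x=b(t).
\end{equation}

Cut $f$ off smoothly to the right of $l_+$. Let $P$ and $P_m$ solve $P_t+AP=-f$ and $L_hP_m=-f$ on $(l_-,\infty)$, with zero data. Then $\|\p_t^jP\|_\infty\le C_jt^{1/2-j}$, and all derivatives of $P$ are bounded for $x\ge-\ell$. If $\Gamma_m$ is a sum of $m$ independent standard exponential variables, then $P_m=\bE P(h\Gamma_m,\cdot)$. The variable $h\Gamma_m$ has mean $t=t_m$. Its central moments of orders $2,\dots,6$ are $ht$, $2h^2t$, $3h^2t^2+O(h^3)$, $O(h^3)$, $O(h^3)$. With
$$
\cD_1:=\frac t2\p_t^2,\qquad\cD_2:=\frac t3\p_t^3+\frac{t^2}8\p_t^4,
$$
Taylor's formula therefore gives
\begin{gather}
\|P_m-P(t_m)\|_\infty\le Ch/\sqrt{t_m},\qquad|P_m-P(t_m)|\le Cht_m\quad(x\ge-\ell),\label{P1}\\
P_m=(P+h\cD_1P+h^2\cD_2P)(t_m)+O(h^3).\label{P2}
\end{gather}
The last estimate holds in $C^3[0,l_+]$ for all $m$, and in $L^\infty(\Omega)$ for $t_m\ge\delta$. We put $v:=w-P$.

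The {\it model problem} is (\ref{w}) on $\bR$ with $\beta=0$ and $f=x$, in the class of functions of linear growth. For it we take $P=-tx$ and $P_m=-t_mx$. Let
$$
p(t,x):=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\quad U:=p(t,\cdot)*\frac{x_+^3}6,\quad
\sigma:=\frac{c^2}4,\quad k_0:=\sqrt{4\pi}\,\sigma ce^\sigma .
$$
Then $U_{tt}=p$, $U_{tx}=\int_{-\infty}^xp$, $U_t=xU_{tx}+2tp$ and $6U=(x^2+6t)U_t-4t^2p$. By (\ref{c}),
\begin{equation}\label{values}
k_0p=\sigma c,\quad k_0U_{tx}=1-2\sigma,\quad k_0U_t=k_0U=c\qquad\text{at }(1,c).
\end{equation}
Thus $k_0U-tx$, which is homogeneous and convex in $x$, vanishes with its gradient on $x=c\sqrt t$. The solution of the model problem is therefore $w^0=(k_0U-tx){\bf 1}_{x<c\sqrt t}$, as in \cite{dhrw}.

Everything up to the end of Subsection 4.3 applies also to the model problem. Indeed, we may pose it on $(-\infty,l_+)$ with $l_+>c\sqrt T$ and extend the solutions by zero, since by Proposition \ref{first} the free boundaries do not reach $l_+$.

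\subsection{The free boundary for small times}

We shall often use the following consequence of $f\asymp x$. If $0\le a<a'\le l_+$, $g(a')=0$, $g'(a')\le0$ and $g''\ge f$ on $(a,a')$, then
\begin{equation}\label{nondeg}
a'(a'-a)^2\le Cg(a).
\end{equation}

\begin{lemma}\label{b}
We have $|w-w^0|\le Ct(t+x^2)$ for $|x|\le\ell$. Moreover $b(t)=c\sqrt t+O(t^{3/4})$ and $|b^{(j)}(t)|\le C_jt^{1/2-j}$ for all $j$.
\end{lemma}

\begin{pf}
For $|x|\le\ell$ we have $0\le w,w^0\le Ct$ and $|f-x|\le Cx^2$. The first estimate follows by comparison, with the barrier $Ct(x^2+3t)$. Applying (\ref{nondeg}) to whichever of $w$, $w^0$ has the larger free boundary, we get $\sqrt t(b-c\sqrt t)^2\le Ct^2$. In particular $b\asymp\sqrt t$.

In $\{s\le t,\ -\ell<x<b(s)\}$ the bounded function $w_t$ solves the homogeneous equation. It vanishes on the free boundary and has initial values $-f\le C|x|$. Hence $0\le w_t(s,x)\le C(b(t)-x)$ there, and (\ref{stefan}) gives $0\le b'\le C/\sqrt t$.

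Now consider $\e^{-1}w_t(\e^2t,\e x)$ and $\e^{-1}b(\e^2t)$ for $1/4\le t\le1$. Uniformly in $\e$, the former is locally bounded and the latter is Lipschitz, while $\e^{-1}f(\e x)$ is smooth and bounded below near the free boundary. We flatten the boundary by a translation in $x$. The parabolic $L^p$ estimates give a H\"older bound for the rescaled $w_{tx}$, and so, by (\ref{stefan}), for the rescaled $b'$. Each application of the Schauder estimates and (\ref{stefan}) then gains half a time derivative, uniformly in $\e$.
\end{pf}

\subsection{The linearized problem}

Fix $0<\vt<\min\{1/4,1-\lambda\}$. Fix also a smooth function $\rho>0$ with $\rho(y)=y^{-2}$ for $y\le-1$ and $\cL\rho(c)>\rho(c)$. Then $(\cL-\lambda-\vt)\rho/\rho$ has a positive lower bound near $-\infty$ and near $c$, and $\psi_0>0$ in between. So there are a large $M$ and a small $c_0>0$ such that $H_\pm:=\rho\pm M\psi_0$ satisfy
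\begin{equation}\label{H}
(\cL-\lambda\pm\vt)H_\pm=(\cL-\lambda\pm\vt)\rho+M\vt\psi_0\ge c_0\rho\qquad(y\le c+c_0).
\end{equation}
Note that $(\p_t-\p_x^2)[t^{-a}H(y)]=t^{-a-1}(\cL-a)H$. For $0<s\le t\le1$ put $\eta:=(s/t)^\vt+t^\vt$ and
$$
B_s:=t^{-\lambda}\{M\psi_0+(s/t)^\vt H_-+t^\vt H_+\}
=t^{-\lambda}\{\eta\rho+M(1-(s/t)^\vt+t^\vt)\psi_0\}.
$$
For a small $c_1>0$ we obtain
\begin{equation}\label{B}
B_s\ge\tfrac12\eta t^{-\lambda}\rho,\qquad(\p_t+A)B_s\ge c_0\eta t^{-\lambda-1}\rho\qquad(y\le c+c_1\eta).
\end{equation}
By Lemma \ref{b}, this region contains $\overline\cC\cap\{s\le t\le t_*\}$ for a small $t_*$ independent of $s$.

We write $F\in\cS^a$ if $|\p_t^j\p_x^kF|\le C_{jk}t^{a-j-k/2}\rho(y)$ in $\cC$ for all $j,k$. Consider the problem
\begin{equation}\label{lin}
F_t+AF=0\ \text{ in }\cC,\qquad F(t,b(t))=g(t),\qquad F(t,l_-)=0,
\end{equation}
where the last condition is omitted if $l_-=-\infty$.

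\begin{lemma}\label{linear}
{\rm(1)} If $g=0$ and $F\le Ct^{-a}\rho$ with $a<\lambda$, then $F\le0$.

{\rm(2)} If $a\ge-1/2$ and $|g^{(j)}|\le C_jt^{a-j}$ for all $j$, there is a unique solution in $\cS^a$. It satisfies the same bounds with $\rho^2$ in place of $\rho$.

{\rm(3)} For $g=0$ there is a unique solution $\psi\in\cS^{-\lambda}$ with $|\psi-t^{-\lambda}\psi_0|\le Ct^{\vt-\lambda}\rho$. It is positive in $\cC$, and $\psi_x(t,b(t))<0$.
\end{lemma}

\begin{pf}
(1) By (\ref{B}), $F\le Cs^{\lambda-a}B_s$ for $s\le t\le t_*$. Let $s\to0$, and use the maximum principle for $t\ge t_*$. This also proves uniqueness in (2) and (3).

(2) Solve the problem from time $s$ with zero initial data, and let $s\to0$. The supersolution $Ct^{a+1/2}p$ bounds the solutions. Lemma \ref{b} and the Schauder estimates on cylinders of size $\sqrt t$ bound the derivatives.

(3) Construct $\psi-t^{-\lambda}\psi_0$ in the same way. Its source is $-\beta t^{-\lambda}\psi_0$ and its lateral data are $O(t^{1/4-\lambda}\rho)$, so $Ct^{\vt-\lambda}H_+$ is a barrier for small $t$. Since $-\psi\le Ct^{\vt-\lambda}\rho$, part (1) gives $\psi\ge0$. The strong maximum principle and Hopf's lemma finish the proof.
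\end{pf}

The function $v$ solves (\ref{lin}) with zero initial data and $g=-P(t,b(t))$. Near the origin $P+tf$ is $t^2$ times a smooth function, so $v\in\cS^{3/2}$. We define
\begin{gather*}
Z_0:=v,\qquad Z_1:=\cD_1v+v_1,\qquad Z_2:=\cD_2v+\cD_1v_1+v_2,\\
e_j:=\cD_jP+Z_j\quad(j=1,2).
\end{gather*}
Here $v_1\in\cS^{1/2}$ and $v_2\in\cS^{-1/2}$ are the solutions of (\ref{lin}) whose data are chosen successively so that
\begin{equation}\label{bc}
e_1=0,\qquad e_2=\frac{e_{1,x}^2}{2f}\qquad\text{at }x=b(t).
\end{equation}
Then $Z_j\in\cS^{3/2-j}$, and differentiation gives
\begin{equation}\label{Z}
(\p_t+A)Z_1=\tfrac12Z_{0,tt},\qquad(\p_t+A)Z_2=\tfrac12Z_{1,tt}-\tfrac16Z_{0,ttt}.
\end{equation}

\begin{lemma}\label{corr}
For the model problem, $v=k_0U$, $v_1=k_0k_1U_t$, $v_2=k_0k_2p$ and $\psi=t^{-\lambda}\psi_0$ in $\cC$, where
$$
k_1:=-\frac\sigma2,\qquad k_2:=\frac5{48}-\frac\sigma{12}+\frac{\sigma^2}8 .
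$$
In general, $\e^{2j-3}Z_j(\e^2t,\e x)$ and $\e^{2\lambda}\psi(\e^2t,\e x)$ converge to their counterparts in the model problem as $\e\to0$. The convergence holds with all derivatives, locally uniformly in $t>0$ and up to the free boundary.
\end{lemma}

\begin{pf}
By homogeneity it suffices to check (\ref{bc}) at $(1,c)$. There (\ref{values}) gives $e_1=\sigma c/2+k_1c=0$, $e_{1,x}=-\sigma/2$ and
$$
e_2=\sigma c\left\{\Big(\frac13+\frac{k_1}2\Big)\Big(\sigma-\frac12\Big)+\frac18\Big(\sigma^2-3\sigma+\frac34\Big)+k_2\right\}
=\frac{\sigma c}{32}=\frac{e_{1,x}^2}{2c}.
$$
The rescaled functions are precompact by the bounds above. The limits of $v$ and $\psi$ are identified by Lemmas \ref{b} and \ref{linear} (3). Those of $v_1$ and then $v_2$ are identified by the uniqueness in Lemma \ref{linear} (2).
\end{pf}

\section{The discrete Morse semiflow}

Subsection 4.1 gives the first order estimate. In Subsections 4.2 and 4.3 we compare the DMS and its free boundary with a more accurate approximate solution. In Subsection 4.4 we determine the sign of the term in $h^\gamma$. The step $h$ is always small.

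\subsection{First estimates}

The next lemma is known; compare \cite[Section 4]{io}.

\begin{lemma}\label{struct}
For $m\ge1$ we have $w_m\ge w_{m-1}$ and $\{w_m>0\}=(l_-,x_m)$, where $0\le x_{m-1}\le x_m$. In particular $w_m''\ge f$ on $(0,x_m)$.
\end{lemma}

\begin{pf}
Monotonicity follows by comparison and induction. Positivity for $x<0$ follows from the strong maximum principle. If $w_m(a)=0$ with $a\ge0$, then $w_{m-1}(a)=0$, so $w_{m-1}=0$ on $[a,l_+]$ by induction. As $f\ge0$ there, uniqueness gives $w_m=0$ on $[a,l_+]$.
\end{pf}

\begin{proposition}\label{first}
Whether or not $b(T)<l_+$, we have
\begin{equation}\label{v1}
\|w_m-P_m-v(t_m)\|_\infty\le Ch\sqrt{t_m}.
\end{equation}
If $b(T)<l_+$, then $|x_m-b(t_m)|\le C\sqrt h$.
\end{proposition}

\begin{pf}
The function $v_t$ is continuous, and $|v_{tt}|\le Ct^{-1/2}$ off the free boundary. Indeed $v\in\cS^{3/2}$, and $v=-P$ outside $\cC$. If $b$ reaches $l_+$ at a time $T'\le T$, this bound holds on $(0,T')$, because its proof does not involve the distance to $l_+$. Afterwards $w_t$ solves the linear Dirichlet problem with data $w_t(T')\in W^{2,\infty}$ vanishing on $\p\Omega$, so $w_{tt}$ stays bounded.

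It follows that $L_hv(t_m)=(v_t+Av)(t_m)+O(ht_m^{-1/2})$. Thus $v(t_m)$ and $w_m-P_m$ solve the same discrete obstacle problem up to this error, with obstacles $-P(t_m)$ and $-P_m$. Both contact sets lie in $\{x\ge0\}$. By (\ref{P1}) and the maximum principle, the left side $G_m$ of (\ref{v1}) satisfies
$$
G_m\le\max\{Cht_m,\ G_{m-1}+Ch^2t_m^{-1/2}\}.
$$
This proves (\ref{v1}). In particular $|w_m-w(t_m)|\le Ch\sqrt{t_m}$ for $x\ge0$, and (\ref{nondeg}) gives the last assertion.
\end{pf}

We need a maximum principle on moving intervals. Put $\zeta:=\sqrt{\beta+1/h}$.

\begin{lemma}\label{mp}
Let $z_k>z_-\ge-\infty$, and let $F_k$ $(k\ge n)$ be bounded functions with $F_n\le0$ on $(z_-,z_n]$. Suppose that for $k>n$ we have $L_hF_k\le0$ in $(z_-,z_k)$, and $F_k(z_-)\le0$ if $z_-$ is finite. Suppose also that, for some $s_k\ge0$,
$$
F_{k-1}\le s_k\ \text{ on }(z_{k-1},z_k),\qquad F_k(z_k)+s_k\{\cosh(\zeta(z_k-z_{k-1})_+)-1\}\le0 .
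$$
Then $F_k\le0$ on $(z_-,z_k]$.
\end{lemma}

\begin{pf}
By induction, $g:=F_k+s_k\{\cosh(\zeta(x-z_{k-1})_+)-1\}$ satisfies
$\zeta^2g-g''\le F_{k-1}/h-\zeta^2s_k{\bf 1}_{x>z_{k-1}}\le0$. Hence $F_k\le g\le0$.
\end{pf}

\subsection{Approximate solutions and their stability}

Extend $Z_0,Z_1,Z_2,\psi$ to $x>b(t)$ by their Taylor polynomials in $x$ of degree $12$. Fix $\theta\in\bR$, on which constants may depend, and put
$$
V_m:=P_m+(Z_0+hZ_1+h^2Z_2+\theta h^\gamma\psi)(t_m),\qquad d_m:=w_m-V_m .
$$
By Proposition \ref{first} there is $C_0$ such that $I_m:=\{|x-b(t_m)|\le C_0\sqrt h\}$ contains $x_m$ and $x_{m+1}$. Below, $m\ge n_0$ with $n_0$ large, and $t=t_m$. We claim that
\begin{equation}\label{res}
|L_hV_m+f|\le Cm^{-3}t^{1/2}\rho\qquad\text{for }x\le b(t)+C_0\sqrt h .
\end{equation}
Expand the difference quotient as $\p_t-\frac h2\p_t^2+\frac{h^2}6\p_t^3+O(h^3\p_t^4)$. By (\ref{Z}), the terms of orders $h$ and $h^2$ cancel. What remains is $O(h^3t^{-5/2}\rho)+O(h^{\gamma+1}t^{-\lambda-2}\rho)$, and $\gamma>2$. For $x>b(t)$ the extensions violate their equations by $O(t^{1/2}((x-b)/\sqrt t)^9)=O(t^{1/2}m^{-9/2})$ in total. This proves (\ref{res}).

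By (\ref{P2}), $V_m=w+he_1+h^2e_2+\theta h^\gamma\psi+O(h^3)$ in $C^3(I_m)$, where $w$ stands for its extension $P+Z_0$. By (\ref{stefan}), $V_m''\asymp\sqrt t$ on $I_m$. Taylor expansion at $b(t)$ shows that $V_m$ attains its minimum over $I_m$ at
\begin{equation}\label{X}
X_m=b+h\xi_1+h^2\tilde\xi_2-\theta h^\gamma\psi_x/f+O(\sqrt t\,m^{-3}),
\end{equation}
where, with all functions evaluated at $(t,b(t))$,
$$
\xi_1:=-\frac{e_{1,x}}f,\qquad\tilde\xi_2:=-\frac{e_{2,x}+e_{1,xx}\xi_1+\frac12w_{xxx}\xi_1^2}f .
$$
The three corrections in (\ref{X}) are $O(\sqrt t\,m^{-j})$ with $j=1,2,\gamma$. The minimum value is $he_1+h^2(e_2-e_{1,x}^2/2f)+O(t^{3/2}m^{-3})$. So (\ref{bc}) and (\ref{X}) give
\begin{equation}\label{min}
|V_m(X_m)|\le Ct^{3/2}m^{-3},\qquad X_m-X_{m-1}=hb'+O(\sqrt t\,m^{-2}).
\end{equation}

We measure the error by
$$
\cE_m:=\sup_{x\le\bar x_m}\frac{|d_m(x)|}{h^\gamma t_m^{-\lambda}\rho(y)},\qquad\bar x_m:=\max\{x_m,X_m\}.
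$$
For $x<0$ we have $L_h(w_k-P_k)=0$, and $2^ke^{x/(2\sqrt h)}$ is a supersolution. Together with (\ref{v1}) and Lemma \ref{linear}, this gives, for each fixed $n\ge n_0$,
\begin{equation}\label{tail}
|d_n|\le C_nh^{3/2}(\rho^2+h^\vt\rho)\quad(x\le\bar x_n),\qquad\text{and so}\quad\cE_n\le C_n .
\end{equation}

\begin{proposition}\label{stab}
There are $n_0$, $t_*$ and $C$ such that, if $n\ge n_0$, $t_n\le t_*/2$ and $n\le m\le T/h$, then
$$
\cE_m\le C(\cE_n+n^{\gamma-3}).
$$
If $t_m\le t_*$, then $|d_m|\le C(\cE_n+n^{\gamma-3})h^\gamma B_{t_n}(t_m,\cdot)$ for $x\le\bar x_m$.
\end{proposition}

\begin{pf}
{\it Step 1.} Let $t=t_m\le t_*$. Put $\e:=N(\cE_n+n^{\gamma-3})h^\gamma$ with $N$ large, and $\cB_m:=\e B_{t_n}(t_m,\cdot)$. Here $\eta=(n/m)^\vt+t^\vt$. On $I_m$ we have $|y-c|\le C(m^{-1/2}+t^{1/4})\le c_1\eta$, if $n_0$ is large and $t_*$ is small. Replacing $\p_tB_{t_n}$ by a difference quotient costs $Cm^{-1}t^{-\lambda-1}\rho$, and $m^{-1}\le\eta/n_0$. Also $\e\eta t^{-\lambda}\ge Nt^{3/2}m^{-3}$, since $\vt<3-\gamma$. Hence (\ref{B}) gives, for $x\le b(t)+C_0\sqrt h$,
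\begin{equation}\label{Bm}
\cB_m\ge\tfrac12Nt^{3/2}m^{-3}\rho,\qquad L_h\cB_m\ge\tfrac12c_0Nt^{1/2}m^{-3}\rho ,
\end{equation}
the latter for $m>n$. Moreover $|d_n|\le\cB_n$ for $x\le\bar x_n$, and $\cB_m\asymp\e\eta t^{-\lambda}$ on $I_m$.

{\it Step 2.} We bound $d_m$ from above. For $x<x_m$ we have $L_hw_m=-f$, so $L_h(d_m-\cB_m)\le0$ by (\ref{res}) and (\ref{Bm}). For $x\in I_m$ with $x\ge x_m$ we have $d_m=-V_m\le\cB_m$ by (\ref{min}). Lemma \ref{mp}, with $z_m=x_m$ and $s_m=0$, yields $d_m\le\cB_m$ for $x\le\bar x_m$.

{\it Step 3.} We bound $d_m$ from below. Since $L_hw_m\ge-f$ everywhere, $L_h(-d_m-\cB_m)\le0$ for $x<X_m$. By (\ref{min}),
$$
-d_{m-1}\le V_{m-1}\le s_m:=Ct^{3/2}m^{-2}\quad\text{on }(X_{m-1},X_m),
$$
while $-d_m(X_m)\le Ct^{3/2}m^{-3}$ and $\cosh(\zeta(X_m-X_{m-1}))-1\le C/m$. For $N$ large, Lemma \ref{mp} with $z_m=X_m$ gives $-d_m\le\cB_m$ for $x\le X_m$.

If $X_m<x_m$, then (\ref{nondeg}) and Step 2 give $\sqrt t(x_m-X_m)^2\le Cw_m(X_m)\le C\cB_m(X_m)$. Thus $-d_m\le V_m\le C\cB_m$ on $[X_m,x_m]$ as well.

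{\it Step 4.} From the last $t_m\le t_*$ onwards, repeat Steps 2 and 3 with $\cB_m:=N'\e e^{4t_m}/(1+x^2)$ and $N'$ large. This is possible because $L_h\cB_m\ge\cB_m$ and $\e\ge h^3$.
\end{pf}

By (\ref{tail}), it follows that $\cE_m\le C$ for all $m\ge n_0$.

\subsection{Free boundary for the DMS}

The estimate (\ref{nondeg}) loses a square root in passing from the price to the free boundary. The next result avoids this loss.

\begin{proposition}\label{fb}
There is $n_1$ such that, for $n_1\le m\le T/h$ and $\cE:=\max_{m/2\le k\le m}\cE_k$,
$$
\Big|x_m-X_m+\frac{h^2}6b'(t_m)^3\Big|\le C\sqrt{t_m}\,(\cE m^{-\gamma}+m^{-5/2}).
$$
\end{proposition}

\begin{pf}
Divide $t$, $x$, $w$ by $t_m$, $t_m^{1/2}$, $t_m^{3/2}$. The preceding estimates are invariant, so we may take $t_m=1$ and $h=1/m$. Put $\e:=\cE h^\gamma+h^3\le Ch^\gamma$, and let $m/2+1\le k\le m$.

{\it Step 1.} For $i=k-1,k$ we have $|V_i(x_i)|=|d_i(x_i)|\le C\e$, and hence $|x_i-X_i|\le Ch$. So $x_k-x_{k-1}\le Ch$, and $d_{k-1}=-V_{k-1}=O(h^2)$ on $[x_{k-1},x_k]$. For $x\le x_k$ define
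$$
j_k(x):=\frac1h\int_{x_{k-1}}^{x_k}(x-s)_+V_{k-1}(s)\,ds .
$$
Then $j_k=O(h^3)$ and $j_k'=O(h^2)$. By (\ref{res}),
$$
(d_k-j_k)''=\zeta^2d_k-h^{-1}d_{k-1}{\bf 1}_{x<x_{k-1}}+O(h^3).
$$
Let $S_k$ be the largest value of $|d_i|$ on $[x_k-\sqrt h,x_i]$ for $i=k-1,k$. On an interval of length $\sqrt h$ any function satisfies $|g'|\le2h^{-1/2}\sup|g|+h^{1/2}\sup|g''|$. Since $w_k'(x_k)=0$, we obtain
\begin{equation}\label{grad}
|V_k'(x_k)+j_k'(x_k)|\le Ch^{-1/2}(S_k+h^3).
\end{equation}
As $S_k\le Ch^2$, this gives $|x_k-X_k|\le Ch^{3/2}$. Therefore $|d_k(x_k)|\le Ch^3$.

{\it Step 2.} Apply Lemma \ref{mp} on $(0,x_k)$, with $s_k=Ch^2$, to
$$
\pm d_k-N\big[\e\{8(3/4-t_k)_++5(x_m^2-x^2)\}+h^3\big],
$$
starting from the first $k\ge m/2+1$. The expression in braces is nonnegative, and $L_h$ of it is at least $2$. It has a positive lower bound at the first step and at $x=0$. So for $N$ large we get
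$$
|d_k|\le C\{\e(x_m-x)+h^3\}\quad\text{on }[0,x_k],\qquad k=m-1,m .
$$
Thus $S_m\le C(\e\sqrt h+h^3)$, and for $k=m$ the right side of (\ref{grad}) is at most $C(\e+h^{5/2})$.

{\it Step 3.} Put $\bar f:=f(b(1))$. On $[x_{m-1},x_m]$ we have $V_{m-1}=\frac12\bar f(x-X_{m-1})^2+O(h^3)$. By Step 1 and (\ref{min}),
$$
j_m'(x_m)=\tfrac16\bar fh^2b'(1)^3+O(h^{5/2}),\qquad V_m'(x_m)=\bar f(x_m-X_m)+O(h^{5/2}).
$$
Inserting these in (\ref{grad}) proves the assertion.
\end{pf}

\subsection{The DMS for the model problem}

In this subsection we treat only the model problem. By scaling, $h^{-3/2}d_m(\sqrt h\,\cdot)$ does not depend on $h$. Neither does $\cE_m$, which we denote by $\cE^0_m(\theta)$.

\begin{proposition}\label{kappa}
There is $\kappa<0$ such that $\liminf_{n\to\infty}\cE_n^0(\kappa)=0$.
\end{proposition}

The sign will come from an explicit solution of the linear scheme. Let
$$
\nu:=(\sigma x/2-x^3/6){\bf 1}_{0<x<\sqrt{3\sigma}}\,dx+\nu_0\delta_{\hat x},
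$$
where $\nu_0$ and $\hat x$ are chosen so that $\nu$ has mass $k_2$ and barycenter $3c/2$. From (\ref{c}) we compute
\begin{gather*}
\sigma=0.20405\ldots,\qquad k_0=0.80144\ldots,\qquad k_2=0.09236\ldots,\\
\nu_0=0.0767\ldots,\qquad\hat x=1.54\ldots.
\end{gather*}
The variance of $\nu/k_2$ is $0.18\ldots$, which is less than $\sigma$. Put $g_m:=\bE p(\Gamma_m,\cdot)$ and
$$
\bar w_0:=k_0(x_+^3/6+k_1x_++\nu),\qquad\bar w_m:=g_m*\bar w_0-mx .
$$
Then $\bar w_0$ is a nonnegative measure which charges $(0,1)$, and $L_1\bar w_m=-x$ on $\bR$. The following lemma is proved in the Appendix.

\begin{lemma}\label{ineq}
We have $\bar w_m(x)\ge0$ for all $m\ge1$ and $x\ge1$.
\end{lemma}

\begin{pf}[Proof of Proposition \ref{kappa}]
{\it Step 1.} Take $\theta=0$. Put $G^h(t_m,\cdot):=h^{-\gamma}d_m$, and interpolate linearly in $t$. Apply the second estimate of Proposition \ref{stab} with $n=n_0$. By scaling we may let $h\to0$ in it with $m$ fixed, which removes the terms in $t^\vt$. Thus, for all $h$ and all $m\ge n_0$,
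\begin{equation}\label{G}
|G^h(t_m,x)|\le Ct_m^{-\lambda}(|\psi_0|+m^{-\vt}\rho)\qquad(x\le\bar x_m).
\end{equation}

On compact subsets of $\{t>0,\ x<c\sqrt t\}$ we have $L_hG^h=O(h^{3-\gamma})$. We bound $G_x^h$ there by Kruzhkov's reflection argument. For small $s_0$, compare $\pm\{G^h(t,a+s)-G^h(t,a-s)\}$ with $N\{(t'-t)_++s(2s_0-s)\}$ on $0<s<s_0$, $|t-t'|\le s_0^2$. This gives $|G^h_x(t,a)|\le C$ for $t\ge t'$. The equation then bounds $G^h_t$ locally in $W^{-1,\infty}$, so the family $G^h$ is locally equicontinuous.

Along a sequence $h=1/n_i$, it converges to a solution $G$ of the heat equation with $|G|\le Ct^{-\lambda}\psi_0$. Expand $t^\lambda G(t,\sqrt t\,y)$ in eigenfunctions of $\cL$. The coefficient belonging to an eigenvalue $\lambda'$ is a multiple of $t^{\lambda-\lambda'}$, and it is bounded as $t\to0$. Hence $G=\kappa t^{-\lambda}\psi_0$ for some $\kappa$.

By (\ref{G}), the convergence of $(G^h(1,\cdot)-\kappa\psi(1,\cdot))/\rho$ to zero is uniform on $x\le x_{n_i}$. Between $x_m$ and $X_m$, Proposition \ref{fb} and (\ref{min}) give $d_m=O(t^{3/2}m^{-3})$ for $\theta=\kappa$. Therefore $\cE^0_{n_i}(\kappa)\to0$.

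{\it Step 2.} We prove $\kappa<0$. Let $h=1$ and $\theta=0$. Then $w_1=(e^{x-1}-x){\bf 1}_{x<1}$, so $x_m\ge x_1=1$. The function $\Delta_m:=\bar w_m-w_m$ satisfies $L_1\Delta_m=0$ for $x<x_m$. It is nonnegative for $x\ge x_m$ by Lemma \ref{ineq}. By induction, $\Delta_m>0$ for $x<x_m$.

Put $\underline B:=t^{-\lambda}(\psi_0-t^{-\vt}H_-)$. Let $n$ be large and $m\ge n$. By (\ref{H}), $L_1\underline B(m,\cdot)\le0$ for $x<x_m$. Also $\underline B(m,\cdot)<0$ near $-\infty$, and on $I_m$, where $|y-c|\le Cm^{-1/2}$. Hence $\e\underline B(n,\cdot)\le\Delta_n$ on $x\le x_n$ for some $\e>0$. Lemma \ref{mp} propagates this inequality, and so
$$
\liminf_{m\to\infty}m^\lambda\Delta_m(0)>0 .
$$

On the other hand, $g_m*\nu(0)=k_2g_m(0)+O(m^{-3/2})$. At $x=0$ the functions $U,U_t,p$ are multiples of $t^{3/2},t^{1/2},t^{-1/2}$, and
$$
\bE\Gamma_m^a=(1+\cD_1+\cD_2)t^a|_{t=m}+O(m^{a-3}).
$$
Lemma \ref{corr} therefore gives $\bar w_m(0)=V_m(0)+O(m^{-3/2})$. We conclude that
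$\kappa\psi_0(0)=\lim n_i^\lambda d_{n_i}(0)=-\lim n_i^\lambda\Delta_{n_i}(0)<0$.
\end{pf}

\section{Proofs of main results}

\begin{pf}[Proof of Theorem \ref{th1}]
The first estimate follows from (\ref{P1}) and (\ref{v1}). The second follows from Proposition \ref{fb} and (\ref{X}) if $m\ge n_1$, and from Proposition \ref{first} if $m<n_1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th2}]
Take $\theta=\kappa$, and let $w_k^0$ be the DMS for the model problem with step $h$. By (\ref{v1}), $0\le w_k,w^0_k\le Ct_k$ for $|x|\le\ell$. The barrier of Lemma \ref{b} works for $L_h$ too, so
$$
|w_k-w_k^0|\le Ct_k(t_k+x^2)\qquad(|x|\le\ell).
$$
Fix a large $n$. By this estimate and Lemma \ref{corr}, $h^{-3/2}d_n(\sqrt h\,\cdot)$ converges locally uniformly, as $h\to0$, to the corresponding function of the model problem. The points $x_n/\sqrt h$ and $X_n/\sqrt h$ converge as well, by (\ref{nondeg}) and the strict convexity of $V_n$. The tails are controlled by (\ref{tail}). Thus $\limsup_{h\to0}\cE_n\le\cE_n^0(\kappa)$, and Proposition \ref{stab} gives
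$$
\limsup_{h\to0}\ \max_{\delta/2\le t_m\le T}\cE_m\le C(\cE_n^0(\kappa)+n^{\gamma-3}).
$$
Here $C$ is independent of $n$. By Proposition \ref{kappa}, the left side is zero.

Now (\ref{P2}) gives the expansion of $w_m$ with $e_*:=\kappa\psi$. Proposition \ref{fb}, (\ref{X}) and $\gamma<5/2$ give that of $x_m$, with
$$
\xi_2:=\tilde\xi_2-\frac{(b')^3}6,\qquad\xi_*:=-\frac{\kappa\,\psi_x(t,b(t))}{f(b(t))}.
$$
Both $e_*$ and $\xi_*$ are negative by Lemma \ref{linear} (3). To return to $u_m$, undo the translation and multiply $e_1,e_2,e_*$ by the positive constant of Subsection 3.1.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}]
The extrapolation is exact for $1,h,h^2$, and its weights do not depend on $n$. So the limit is $t^\gamma Q(0)$ times $e_*(t,x)$ or $\xi_*(t)$, where $Q$ interpolates $s^\gamma$ at the points $1/n_i$. If $Q(0)=0$, a nontrivial combination of the $k$ distinct powers $s,\dots,s^{k-1},s^\gamma$ would have $k$ positive zeros. This contradicts Descartes' rule of signs.
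\end{pf}

\section{Appendix: proof of Lemma \ref{ineq}}

\subsection{The cases $m=1,2$}

We have $g_1=e^{-|x|}/2$ and $g_2=(1+|x|)e^{-|x|}/4$. For $x\ge1$, $\bar w_m/k_0=F_m+g_m*\nu$, where
\begin{align*}
F_1&=x^3/6+(1+k_1-1/k_0)x+(1+k_1)g_1,\\
F_2&=x^3/6+(2+k_1-2/k_0)x+(2+k_1)g_1+(1+k_1)g_2 .
\end{align*}
Both satisfy $F_m''\ge1$ there, and
$$
F_1(1)>-0.018,\quad F_2(1.35)>-0.014,\quad|F_1'(1)|<0.02,\quad|F_2'(1.35)|<0.02 .
$$
Hence $F_1>-0.019$ and $F_2>-0.015$ on $[1,2]$, and both are positive for $x\ge2$. On $[1,2]$ we have $g_m*\nu\ge\nu_0g_m(0.55)$. This exceeds $0.022$ for $m=1$ and $0.017$ for $m=2$.

\subsection{The case $m\ge3$}

{\it Step 1. Reduction to moments.} Write $x=ca$, so that $a\ge1$. Put $R:=\sqrt{\Gamma_m}$, $Y:=R-a$ and
$$
\phi(s):=e^{\sigma(1-a^2/s^2)},\qquad\Lambda(s):=\frac{k_0U(s^2,x)-s^2x}{\sigma c}.
$$
From $U_{tt}=p$ and (\ref{values}) we get $k_0U_t(s^2,x)=x+2\sigma c\int_a^s\phi$. Thus $\bar w_m(x)=\sigma c(N_1+N_2)$, where
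$$
N_1:=\bE\Big[\Lambda(R)-\sigma\int_a^R\phi\Big]-\frac a2,\qquad
N_2:=e^\sigma\int\bE\big[R^{-1}e^{-(x-x')^2/4R^2}\big]\nu(dx').
$$
We claim that
\begin{gather}
\Lambda(R)\ge2aY^2+\frac43(1+\sigma)Y^3+\frac{2\sigma^2Y^4}{3\max\{a,R\}},\label{a1}\\
\int_a^R\phi\le Y+\frac{\sigma Y^2}{\min\{a,R\}}.\label{a2}
\end{gather}
Since $\Lambda(a)=0$ and $\Lambda'=4s\int_a^s\phi$, the two sides of (\ref{a1}) agree to third order at $R=a$, and $\Lambda''''=16\sigma^2a^4s^{-5}\phi$. For $R\ge a$, (\ref{a1}) follows from $\phi\ge1$ and $(Y^4/R)''''=24a^4R^{-5}$.

For $R<a$, the fourth derivative of the difference of the two sides has the sign of $\frac52\log s+\sigma(1-s)$ at $s=a^2/R^2$. As $R$ decreases from $a$, this is first positive and then negative. Integrating four times, we see that the difference is first positive and, once negative, stays negative. At $R=0$ it equals $\frac23a^3(k_0-(1-\sigma)^2)>0$. This proves (\ref{a1}).

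For (\ref{a2}), use $\phi\le(s/a)^{2\sigma}\le1+2\sigma(s-a)/a$ if $s\ge a$, and $1-\phi\le\sigma(a^2/s^2-1)$ if $s<a$.

\medskip
{\it Step 2. The moments.} Put
$$
\mu:=\bE R=\frac{\Gamma(m+1/2)}{\Gamma(m)},\quad\e:=\frac1\mu,\quad\omega:=\mu^2-m+\frac14,\quad\chi:=\frac{1/4+\omega}{m-1/2}.
$$
Then $\mu>1.66$, $\e<0.602$ and $\bE R^{-1}=\e(1+\chi)$. The central moments of $R$ are
$$
\mu_2=\tfrac14-\omega,\qquad\mu_3=2\mu\omega,\qquad\mu_4=\tfrac5{16}-\tfrac32\omega+\omega^2-4\mu^2\omega .
$$
Brouncker's continued fraction \cite[Chapter 3]{kh} states that, with $n=4m-1$,
$$
4\mu^2=n+\cfrac{1^2}{2n+\cfrac{3^2}{2n+\cdots}}\ .
$$
Hence $(8n+18/n)^{-1}\le\omega\le(8n)^{-1}\le1/88$, which gives $|32\mu^2\omega-1|\le\e^4/7$. Substituting this in the moments and in $\chi\mu^2=(\frac14+\omega)(1+\chi)$, we find
\begin{equation}\label{mom}
\chi\mu^2\le\frac14+\frac{\e^2}8\le0.3,\qquad\log(1+\chi)\ge\frac{\e^2}4,\qquad
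\mu_4-\frac{2\mu_3^2}{3\mu_2}\ge\frac3{16}-\frac{3\e^2}{40}.
\end{equation}
Let $D:=a-\mu$. Taking expectations in (\ref{a1}) and (\ref{a2}) yields
\begin{equation}\label{N1}
N_1\ge\tfrac23(1+4\sigma)\mu\omega-\{1-(2+4\sigma)\omega\}D+2\mu D^2+\tfrac23(1-2\sigma)D^3+\sigma^2J,
\end{equation}
where
$$
J:=\bE\Big[\frac{2Y^4}{3\max\{a,R\}}-\frac{Y^2}{\min\{a,R\}}\Big].
$$
We also note that $\bE[Y^2/R]=\e(D^2+\chi a^2)$.

\medskip
{\it Step 3. The case $D<0$.} Here $|D|\le\mu$ and $1/a\le\e+|D|$. The first four terms in (\ref{N1}) add up to at least $0.037\e+0.9|D|+1.6\mu D^2$, while
$$
J\ge-\bE[Y^2/R]-\bE Y^2/a\ge-0.55\e-|D|-2D^2 .
$$
Since $\sigma^2<0.042$, we get $N_1>0$. Clearly $N_2>0$.

\medskip
{\it Step 4. The case $D=\e z\ge0$.} We write
$$
J=\frac2{3a}\bE Y^4-\bE\frac{Y^2}R-\frac1a\bE\frac{\frac23Y_+^5+Y_+^3}R .
$$
The density of $R$ is proportional to $s^{2m-1}e^{-s^2}$, and $a^2\ge m-1/2$. Integration by parts gives
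$$
k\,\bE Y_+^{k-1}=2\,\bE\Big[\frac{R^2-m+1/2}RY_+^k\Big]\ge2\,\bE\Big[\frac{R+a}RY_+^{k+1}\Big].
$$
Also $\bE Y_+\le\frac12\sqrt{\mu_2}\le\frac14$. Taking $k=2$ and $k=4$, we obtain $\bE Y_+^3\le\frac14$, $\bE[Y_+^3/R]\le1/(8a)$ and $\bE[Y_+^5/R]\le1/(4a)$.

Next, $\bE Y^4\ge\mu_4-4\mu_3D+6\mu_2D^2\ge\mu_4-2\mu_3^2/(3\mu_2)$ and $1/a\ge\e-\e^3z$. By (\ref{mom}),
\begin{align*}
J&\ge\Big(\frac\e8-\frac{\e^3}{20}-\frac{\e^3z}8\Big)
-\Big(\e^3z^2+\frac\e4+\frac{\e^3}8+0.6\e^3z+0.3\e^5z^2\Big)-\frac{7\e^2}{24}\\
&\ge-\frac\e8-\e^2(0.4+0.5z+0.7z^2).
\end{align*}
Now $-D+2\mu D^2=2\e(z-\frac14)^2-\frac\e8$ and $k_2=\frac18-\frac{1+4\sigma}{48}+\frac{\sigma^2}8$. So (\ref{N1}) gives
\begin{equation}\label{N1b}
N_1\ge-k_2\e+\e^2\big\{3(z-\tfrac14)^2-0.0012-0.042(0.4+0.5z+0.7z^2)\big\}.
\end{equation}

For $N_2$ we use Jensen's inequality with the weight $R^{-1}\nu(dx')$. We have $\bE R^{-3}/\bE R^{-1}=1/(m-3/2)$, and the mean of $(x-x')^2/4$ under $\nu/k_2$ is at most $\sigma\{(a-3/2)^2+1/4\}$. Therefore
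$$
N_2\ge k_2\e(1+\chi)e^{\sigma\e\Theta},\qquad
\Theta:=\frac{\mu(3\mu-15/4-\omega)-(2\mu-3)z-\e z^2}{m-3/2}.
$$
Here $\max\{3/2,\mu^2-3/2\}\le m-3/2\le\mu^2-5/4$. For $\mu\ge1.66$,
$$
\mu(3\mu-3.77)\ge(2-1.2\e)(\mu^2-5/4),\qquad2(2\mu-3)\le\mu^2-3/2 .
$$
Thus $\Theta\ge2-1.2\e-z/2-z^2/2$. Using (\ref{mom}), $e^s\ge1+s$ and $1.2\sigma<1/4$, we obtain
$$
N_2\ge k_2\e+k_2\sigma\e^2(2-z/2-z^2/2).
$$
We add this to (\ref{N1b}). Since $0.0188<k_2\sigma<0.019$,
$$
\e^{-2}(N_1+N_2)\ge3(z-\tfrac14)^2+0.019-0.04z-0.04z^2 .
$$
The quadratic on the right has negative discriminant, so it is positive. This completes the proof of Lemma \ref{ineq}. $\square$

\end{document}
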